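# Universal Steiner Trees in Normed Spaces: The Exponent Is 3/2 for Every Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, how the stretch of a Universal Steiner Tree depends on the dimension of a normed space. For every norm on $\mathbb R^d$, every point set of aspect ratio $\Phi$ has a universal Steiner tree, and a universal TSP tour, of stretch $\tilde O(d^{3/2}\log\Phi)$. Conversely, every norm on $\mathbb R^d$ has a point set of aspect ratio $O(d^2)$ on which all universal Steiner trees have stretch $\Omega(d^{3/2}/\log^2 d)$. For sets of aspect ratio $\mathrm{poly}(d)$, the previous bounds were $\tilde O(d^2)$ and $\tilde\Omega(d)$. The answer is the same for all norms, although the quality of random partitions ranges from $\Theta(\sqrt d)$ in $\ell_2^d$ to $\Theta(d)$ in $\ell_1^d$. The upper bound comes from a hierarchy of partitions in which every short curve meets few clusters.

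## 1 Introduction

Let $X$ be an $n$-point metric space with a root $\mathrm{rt}$. A *Universal Steiner Tree* (UST) is a tree $T$ on $X$ whose edges are weighted by the metric. A request $S\subseteq X$ is served by the subtree $T(S)$ spanning $S\cup\{\mathrm{rt}\}$. The *stretch* of $T$ is
$$\max_S\ \frac{w(T(S))}{\mathrm{Opt}(S\cup\{\mathrm{rt}\})},$$
where $\mathrm{Opt}$ is the weight of a minimum Steiner tree. In the *Universal TSP* (UTSP) one fixes an ordering of $X$, visits $S$ in that order, and compares with the best tour of $S$.

We study these problems when $X$ lies in a $d$-dimensional normed space. The *aspect ratio* $\Phi$ of $X$ is its diameter divided by its smallest distance. Throughout,
$$\Lambda=\left\lceil C_0\ln\big(2d\log(2\Phi)\big)\right\rceil$$
for a large absolute constant $C_0$, and $\tilde O$ hides powers of $\Lambda$.

**Theorem 1 (Upper bound).** *For every norm on $\mathbb R^d$, every set of $n\ge2$ points with aspect ratio $\Phi$ has a UST (for any root) and a UTSP tour of stretch*
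$$O\big(d^{3/2}\cdot\min\{\log(2\Phi),\log n\}\cdot\Lambda^7\big).$$

**Theorem 2 (Lower bound).** *For every $d\ge 2$ and every norm on $\mathbb R^d$, there is a rooted set of $2^{O(d\log d)}$ points, with aspect ratio at most $40d^2$, on which every UST has stretch $\Omega(d^{3/2}/\log^2 d)$.*

Filtser [Fil20] studied two kinds of bounded diameter partitions. In a *scattering* partition every short shortest path meets few clusters. In a *sparse* partition every small ball does. A Steiner tree lies between these two test objects, and so does the following notion.

**Definition 1 (Curve scattering partition).** A partition of $X\subset\mathbb R^d$ is *$(\tau,\beta,\Delta)$-curve scattering* if:

- every cluster has diameter at most $\Delta$;
- every curve in $\mathbb R^d$ of length $L$ meets at most $\tau L/\Delta+\beta$ clusters.

A *hierarchy with ratio $K$* is a sequence of partitions $\mathcal P_0,\dots,\mathcal P_m=\{X\}$, each refining the next, together with the scales $\Delta_i=K^i/2$. We normalize the smallest distance in $X$ to be $1$.

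### 1.1 Previous results

**UST and UTSP.** Jia, Lin, Noubir, Rajaraman and Sundaram [JLNRS05] derived universal trees and tours from sparse partitions. For general metrics the best published stretch is $O(\log^2n)$, due to Gupta, Hajiaghayi and Räcke [GHR06]. The best published lower bounds are $\Omega(\log n)$ [JLNRS05, GKSS10].

In doubling dimension $O(d)$, and hence in every $d$-dimensional normed space, Filtser [Fil20] obtained stretch $O(d^3\log n)$. A set of aspect ratio $\mathrm{poly}(d)$ has at most $2^{O(d\log d)}$ points. For such sets these results give $\tilde O(d^2)$.

**Partitions.** In Euclidean space, [Fil20] gives a partition of diameter $\Delta$ in which segments of length $\Delta$ meet at most $2d$ clusters. It also shows that some ball of radius $\Delta$ must meet $2^{\Omega(d)}$ clusters.

Charikar, Chekuri, Goel, Guha and Plotkin [CCG+98] determined the best rate at which a random partition of diameter $1$ separates nearby points. It is $\Theta(\sqrt d)$ in $\ell_2^d$ and $\Theta(d)$ in $\ell_1^d$.

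### 1.2 Our Contribution

Theorems 1 and 2 settle the dependence on the dimension for each norm separately.

| Worst UST stretch at aspect ratio $\mathrm{poly}(d)$ | Upper bound | Lower bound |
|---|---|---|
| Previously | $\tilde O(d^2)$ [GHR06] | $\tilde\Omega(d)$ [JLNRS05] |
| Here, for every norm | $\tilde O(d^{3/2})$ | $\tilde\Omega(d^{3/2})$ |

The least expected case is $\ell_1^d$. By Lebesgue's covering theorem, every bounded diameter partition of $\mathbb R^d$ has a point at which $d+1$ clusters meet. In $\ell_1^d$, random partitions also cut at rate $\Omega(d)$. Multiplying these two costs suggests $d^2$, and the analysis of [GHR06] is such a product: it uses $\log n$ trees and loses $\log n$ in each. Theorem 1 shows that no request can impose both costs at once.

For example, the grid $\{1,\dots,M\}^d$, with $n=M^d$ points, has stretch $\tilde O(\sqrt d\log n)$ in every $\ell_p$ norm. The main step towards Theorem 1 is the following.

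**Theorem 3 (Curve scattering hierarchies).** *Every set $X$ as in Theorem 1 has a hierarchy with ratio $K=20\Lambda$ and $m=O(\log(2\Phi))$ levels in which each $\mathcal P_i$ is $(\tau,\beta,\Delta_i)$-curve scattering, where*
$$\tau=O(\Lambda^6d^{3/2}),\qquad \beta=O(\Lambda^2d+\log n).$$

We do not improve the $O(\log^2 n)$ bound for general metrics; see Section 6.

### 1.3 Technical Ideas

**Counting by information.** Random centers compete for points, as in the clustering of Miller, Peng and Xu [MPX13], but with Gaussian weights. A *fixed* sequence of $J$ points sees only $O(J)$ centers that nearly win. The difficulty is that the request is chosen after the centers.

We place $\tilde O(d^{3/2})$ checkpoints on a curve of length $\Delta$. Specifying them exactly would take about $d$ bits each. Instead we perturb them by Gaussian noise that is too weak to turn a winner into a clear loser. By Pisier's $MM^*$ estimate, the perturbed sequence can be specified with polylogarithmically many bits per checkpoint. A change of measure then transfers the bound from fixed sequences to all curves. Bounding adaptive choices by their information content is a standard idea; see [RZ16].

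**Nesting the partitions.** Refining each cluster independently is dangerous. A curve could follow a flat corner shared by many clusters and collect new subclusters in all of them. We therefore let a center inherit its parent's score, so that lower levels slightly roughen the boundaries of higher ones. The resulting tree of Poisson processes is a variant of Ruelle's cascades [Rue87].

**Lower bound.** From a good tree we build a Lipschitz map that is close to the identity, and we bound its Jacobian. The use of Jacobians is in the spirit of the barycenter method [BCG95].

### 1.4 Related Work

Busch et al. [BCF+23] obtain polylogarithmic stretch when the tree must be a subgraph of a given graph. Tree covers, which serve pairs rather than sets, have recently been understood much better [PPT26, CTX26]. Naor [Nao24] studies random partitions of general normed spaces.

## 2 Preliminaries

Logarithms are in base $2$, and $\ln$ is the natural logarithm. Let $\|\cdot\|$ be the given norm and $\|\cdot\|_*$ its dual. We use three classical results.

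**Fact 1 ($MM^*$ estimate; Figiel–Tomczak-Jaegermann, Lewis, Pisier; see [Pis89, Chapter 3]).** *There is a Euclidean norm $|\cdot|$ on $\mathbb R^d$ whose standard Gaussian vector $g$ satisfies $\mathbb E\|g\|=1$ and $\mathbb E\|g\|_*\le D$, where $D=O(d\log(2d))$.*

We fix this Euclidean structure. Write $G_\sigma$ for the density of $\sigma g$.

**Fact 2 (Low $M^*$ estimate [PT86]).** *For $d\ge2$ there is a subspace $E$ of dimension $\lfloor d/2\rfloor$ on which $|u|\le O(D/\sqrt d)\,\|u\|$.*

**Fact 3 ([McM91, Vit96]).** *For every compact $A\subset\mathbb R^d$ and $\sigma>0$,*
$$\int\sup_{u\in A}G_\sigma(w-u)\,dw\le\exp\Big(\tfrac1\sigma\,\mathbb E\sup_{u\in A}\langle g,u\rangle\Big).$$

The left side is the Wills functional of a multiple of $A$. Its use for coding goes back to [Sht87]; see [Mou23].

Since $\mathbb E|\langle g,u\rangle|\ge|u|/2$, Fact 1 gives $\|u\|\le2|u|$ and $|u|\le 2D\|u\|$. Define the norm
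$$N(u)=\|u\|+|u|/\sqrt d .$$
Then $N(u)\le3|u|$ and $\mathbb E N(g)\le2$. By Gaussian concentration,
$$\Pr[N(g)>\Lambda]\le e^{-(\Lambda-2)^2/18}.\tag{1}$$

Finally, comparing volumes shows that a ball of radius $R$ contains at most $(2R/r+1)^d$ points at mutual distances at least $r$. In particular $n\le(2\Phi+1)^d$.

## 3 From Curve Scattering Partitions to UST and UTSP: Proof of Theorem 1

Theorem 1 follows by applying the next lemma to Theorem 3, using $\log n=O(d\log(2\Phi))$. The argument follows [JLNRS05].

**Lemma 1.** *Suppose $X$ has a hierarchy with ratio $K\ge2$ in which each $\mathcal P_i$ is $(\tau,\beta,\Delta_i)$-curve scattering, with $\tau,\beta\ge1$. Then $X$ has a UST and a UTSP tour of stretch $O\big(K(\tau\min\{m,\log n\}+\beta)\big)$.*

*Proof.* Fix a request $S$ whose optimal cost $W$ is positive, so $W\ge1$. Some curve of length at most $2W$ passes through $S$. Hence the number $z_i$ of clusters of $\mathcal P_i$ meeting $S$ is at most $\min\{n,\,2\tau W/\Delta_i+\beta\}$.

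Let $i^*\le m$ be the largest index with $\Delta_{i^*}\le W$, and put
$$\Sigma=\sum_{i\le i^*}\Delta_{i+1}z_i.$$
The levels with $\Delta_{i+1}\le W/n$ contribute at most $2W$ in total. There are $O(\min\{m,\log n\})$ other levels, and each contributes at most $2K\tau W+\beta\Delta_{i+1}$. So $\Sigma/W$ is within the claimed bound, and it suffices to serve $S$ at cost $O(\Sigma)$.

*The tour.* Order $X$ so that every cluster is an interval. At most $z_i$ cyclically consecutive pairs of $S$ are separated by $\mathcal P_i$. A pair whose highest separating level is $i$ has length at most $\min\{\Delta_{i+1},W\}$. Charge it to level $\min\{i,i^*\}$. The total is at most $\Sigma$.

*The tree.* Order $X$ by distance from $\mathrm{rt}$, and represent each cluster by its first point. For $p\ne\mathrm{rt}$, let $i(p)<m$ be the highest level at which $p$ represents its cluster. If $\|p-\mathrm{rt}\|\le\Delta_{i(p)+1}$, the parent of $p$ is $\mathrm{rt}$. Otherwise it is the representative of the level $i(p)+1$ cluster of $p$. In both cases the edge has length at most $\min\{\|p-\mathrm{rt}\|,\Delta_{i(p)+1}\}$.

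The root path of $x\in S$ runs through the representatives of the successive clusters of $x$, until it jumps to $\mathrm{rt}$. All these points are within distance $W$ of $\mathrm{rt}$. At most $z_i$ vertices $p$ of $T(S)$ have $i(p)=i$, so those with $i(p)\le i^*$ cost at most $\Sigma$.

A vertex with $i(p)>i^*$ is a child of $\mathrm{rt}$, and it is determined by the level $i^*$ cluster of $x$. These vertices cost at most $Wz_{i^*}\le\Sigma$. ∎

## 4 Curve Scattering Hierarchies: Proof of Theorem 3

Let $m$ be the least index with $\Delta_m\ge\Phi$. Set
$$\sigma_i=\frac{\Delta_i}{8\Lambda},\qquad \kappa=\frac K2=10\Lambda,\qquad Q=e^{\Lambda/10}.$$
By the choice of $C_0$, we may assume that $\Lambda$ exceeds any given constant and that $Q\ge m+1000\ln(4mn)$.

### 4.1 Algorithm

We build a random tree of *nodes*, with a single root node at level $m$. Each node at level $i+1\ge1$ independently draws a Poisson process on $\mathbb R^d\times(0,\infty)$ with Lebesgue intensity. Each point $(c_v,t_v)$ of this process is a child $v$ at level $i$.

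For $y\in\mathbb R^d$ and a level $i$ node $v$ with parent $p$, define
$$r_v(y)=\ln\frac{G_{\sigma_i}(c_v-y)}{t_v},$$
$$a_v(y)=\min\{r_v(y),\Lambda\}-\max\Big\{0,\ \frac{N(c_v-y)}{\sigma_i}-\Lambda\Big\},$$
$$s_v(y)=a_v(y)+\kappa\, s_p(y).$$
We call $s_v(y)$ the *score* of $v$ at $y$. The root has score $0$. Note that $a_v\le\min\{r_v,\Lambda\}$.

A change of variables gives the following property.

> $(*)$ For fixed $y$ and $p$, the pairs $\big(r_v(y),(c_v-y)/\sigma_i\big)$ over the children of $p$ form a Poisson process with intensity $e^{-r}dr\times G_1(u)\,du$.

A lower bound on $a_v(y)$ confines $(c_v,t_v)$ to a bounded set. So, almost surely, for every $y$ only finitely many nodes of each level have score above any given number.

Let $s_i^*(y)$ be the largest score at level $i$. The *depth* of a level $i$ node $v$ at $y$ is $s_i^*(y)-s_v(y)$. Let $A_i(y)$ and $A_i'(y)$ be the sets of level $i$ nodes of depth at most $2$ and at most $1$, respectively.

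Each $x\in X$ chooses a level $0$ node of depth $0$ at $x$. Let $v_i(x)$ be the level $i$ ancestor of this node. The clusters of $\mathcal P_i$ are the nonempty fibers of $v_i$. These partitions are nested, and $\mathcal P_m=\{X\}$.

### 4.2 Basic Properties

For $i<m$ we define the set $B_i(y)$ of *contenders* at $y$. It is empty if $|A'_{i+1}(y)|>Q$. Otherwise it consists of those children $v$ of nodes in $A'_{i+1}(y)$ such that $a_v(y)\ge-2\Lambda$ and $s_v(y)$ is within $2$ of the largest score among all these children.

**Lemma 2 (Fixed sequences).** *Fix $i<m$ and $y_1,\dots,y_J\in\mathbb R^d$, and condition on all levels above $i$. Then*
$$\mathbb E\exp\Big(\tfrac1{20}\Big|\bigcup_kB_i(y_k)\Big|\Big)\le e^{J}.$$

*Proof.* Discard the indices with $|A'_{i+1}(y_k)|>Q$. The level $i$ nodes form a Poisson process of triples $(p,c,t)$, where $p$ is the parent. Let $\nu$ be its intensity.

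Call a triple *$k$-plain* if $p\in A'_{i+1}(y_k)$, $r(y_k)\le\Lambda$ and $N(c-y_k)\le\Lambda\sigma_i$. Its score at $y_k$ is then $r(y_k)+\kappa s_p(y_k)$. Let $U_k(\theta)$ be the set of $k$-plain triples with score at least $\theta$.

For $k=1,2,\dots$ in turn, lower $\theta$ from $+\infty$ and reveal the process in $U_k(\theta)$. Stop at the first value $\theta_k$ for which this set contains a node, new or previously revealed. Each step finds at most one new node. The measure newly revealed in a step is dominated by an independent exponential variable of mean $1$.

Thus $U=\bigcup_kU_k(\theta_k)$ contains at most $J$ nodes, and $\mathbb E e^{\nu(U)/2}\le2^J$. Given everything revealed, the process outside $U$ is still Poisson.

Let $v=(p,c,t)\in B_i(y_k)$. There are two cases.

- Suppose $r_v(y_k)\le\Lambda-2$ and $N(c-y_k)\le\Lambda\sigma_i$. Since $s_v(y_k)\ge\theta_k-2$, the triple $(p,c,e^{-2}t)$ lies in $U$. So $v$ lies in a dilate of $U$ of measure $e^2\nu(U)$.
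- Otherwise, either $r_v(y_k)>\Lambda-2$, or else $r_v(y_k)\ge-2\Lambda$ and $N(c-y_k)>\Lambda\sigma_i$. By $(*)$ and (1), the triples of this kind with $p\in A'_{i+1}(y_k)$ have measure at most $Q\big(e^{2-\Lambda}+e^{2\Lambda-(\Lambda-2)^2/18}\big)\le1$.

Hence the number of contenders is at most $J$ plus a conditionally Poisson variable of mean at most $e^2\nu(U)+J$. Put $c_1=e^{1/20}-1$, so that $c_1e^2<1/2$. The expectation in the lemma is at most $e^{J/20}\,e^{c_1J}\,2^J\le e^J$. ∎

Call the random tree *regular* if the following hold for all $x\in X$ and $i<m$.

- **(R1)** Some level $i+1$ node of depth $0$ at $x$ has a child $v$ with $a_v(x)\ge-\Lambda$.
- **(R2)** For every integer $k\ge0$, each $p\in A_{i+1}(x)$ has at most $Qe^k$ children with $r_v(x)\ge-k$.
- **(R3)** $|A_i(x)|\le Q$.

Property (R1) gives
$$s_i^*(x)\ge\kappa s_{i+1}^*(x)-\Lambda.\tag2$$

**Claim 1.** *Assume (R1) for $x$ and $i$, and let $v\in A_i(x)$. Then the parent of $v$ has depth at most $1/2$ at $x$. Moreover $a_v(x)\ge-\Lambda-2$ and $\|c_v-x\|\le4\Lambda\sigma_i$.*

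*Proof.* Let the parent have depth $\delta$. By (2), $a_v(x)-\kappa\delta\ge-\Lambda-2$. Since $a_v\le\Lambda$ and $\kappa=10\Lambda$, the first two assertions follow. The definition of $a_v$ then gives $N(c_v-x)\le(3\Lambda+2)\sigma_i$. ∎

In a regular tree, induction on $i$ shows that $v_i(x)$ has depth at most $1/2$ at $x$. So every cluster of $\mathcal P_i$ has diameter at most $8\Lambda\sigma_i=\Delta_i$.

**Claim 2.** *The tree is regular with probability at least $3/4$.*

*Proof.* Fix $x$ and expose the levels from the top. Suppose $|A_{i+1}(x)|\le Q$, which holds for $i+1=m$.

By $(*)$ and (1), the number of children of a given node with $|r_v(x)|\le\Lambda$ and $N(c_v-x)\le\Lambda\sigma_i$ is Poisson with mean at least $Q$. So (R1) fails with probability at most $e^{-Q}$.

The count in (R2) is Poisson with mean $e^k$. So (R2) fails with probability at most $Q\sum_ke^{-Qe^k}\le2Qe^{-Q}$.

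Under (R1), Claim 1 gives $A_i(x)\subseteq B_i(x)$. By Lemma 2, $|B_i(x)|>Q$ has probability at most $e^{1-Q/20}$. A union bound over the $mn$ pairs $(x,i)$ completes the proof. ∎

### 4.3 Stability under Noise

Define
$$\eta_i=\frac{\sigma_i}{\Lambda^2\sqrt d},\qquad\rho_i=\frac{\eta_i}{D}.$$

**Lemma 3.** *Fix a regular tree, $x\in X$ and $i<m$. Let $\|z-x\|\le2\rho_i$, and let $y=z+\eta g$ with $0\le\eta\le\eta_i$. Then $v_i(x)\in B_i(y)$ with probability at least $1/2$ over $g$.*

*Proof.* For $j\ge i$ put $\delta_j=\sigma_i/(8\sigma_j)=K^{i-j}/8$. Write $w=y-x$, and note that $|z-x|\le4\eta_i$.

By Markov's inequality, with probability at least $7/8$ we have $|g|\le4\sqrt d$ and $N(g)\le32$. In that case
$$\frac{N(w)}{\sigma_j}+\frac{|w|^2}{2\sigma_j^2}=O(\delta_j/\Lambda^2).\tag3$$

*Step 1: the terms $a_u$.* Consider a level $j$ child $u$ of a node in $A_{j+1}(x)$, where $i\le j<m$. We show that, with probability at least $1/2$, all such nodes satisfy
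$$\big|\max\{a_u(y),-2\Lambda\}-\max\{a_u(x),-2\Lambda\}\big|\le\delta_j.\tag4$$

If $N(c_u-x)>5\Lambda\sigma_j$, then (3) shows that $a_u<-2\Lambda$ at both points. Otherwise $|c_u-x|\le5\Lambda\sqrt d\,\sigma_j$. We have
$$r_u(y)-r_u(x)=\frac{\langle c_u-x,z-x\rangle}{\sigma_j^2}+\xi_u-\frac{|w|^2}{2\sigma_j^2},\qquad \xi_u=\frac{\eta\langle c_u-x,g\rangle}{\sigma_j^2}.$$
The first term has absolute value at most $160\,\delta_j/\Lambda$. The Gaussian $\xi_u$ has standard deviation at most $40\,\delta_j/\Lambda$.

Let $k(u)$ be the least integer $k\ge0$ with $r_u(x)\ge-3\Lambda-k$. We require
$$|\xi_u|\le(1+k(u))\,\delta_j/2$$
for all the nodes in this second case. By (R2) and (R3), this fails with probability at most
$$\sum_{k\ge0}mQ^2e^{3\Lambda+k}\cdot2e^{-(1+k)^2\Lambda^2/12800}\le\frac14 .$$

Suppose the requirement and (3) both hold. If $k(u)=0$, then $a_u$ changes by at most $\delta_j/2+O(\delta_j/\Lambda)\le\delta_j$. If $k(u)\ge1$, then $r_u<-2\Lambda$ at both points, and hence so is $a_u$. This proves (4).

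*Step 2: the scores.* For a level $j$ node put $\bar s_u=\max\{s_u,\ s_j^*(x)-2\}$. We prove by downward induction on $j\ge i$ that all level $j$ nodes satisfy
$$|\bar s_u(y)-\bar s_u(x)|\le2\delta_j.\tag5$$

This is trivial for the root. Let $u$ have parent $p$, and write $s^*=s^*_{j+1}(x)$. By (2), the truncation level $s_j^*(x)-2$ is at least $\kappa s^*-\Lambda-2$.

If $s_p\le s^*-1$ at both $x$ and $y$, then $s_u\le\Lambda+\kappa s^*-\kappa$ at both points. This is below the truncation level, so (5) holds.

Otherwise, the induction hypothesis shows that $s_p>s^*-2$ at both points. Thus $p\in A_{j+1}(x)$, and
$$\kappa|s_p(y)-s_p(x)|\le2\kappa\delta_{j+1}=\delta_j.$$
In particular $\kappa s_p\le\kappa s^*+1$ at both points. Replacing $a_u$ by $\max\{a_u,-2\Lambda\}$ therefore does not change $\bar s_u$. Now (4) gives (5).

*Step 3: conclusion.* We have $2\delta_j\le1/4$. By (5), a node of level at least $i$ with depth at most $1/2$ at $x$ has depth at most $1$ at $y$. Likewise, depth at most $1$ at $y$ implies depth at most $2$ at $x$.

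Hence $A'_{i+1}(y)\subseteq A_{i+1}(x)$, so this set has at most $Q$ nodes. It contains $v_{i+1}(x)$. The node $v_i(x)$ has depth at most $1$ at $y$, and $a_{v_i(x)}(y)\ge-2\Lambda$ by Claim 1 and (4). So it is a contender at $y$. ∎

### 4.4 Describing a Curve

The next lemma does not involve the random tree.

**Lemma 4.** *For each $i<m$ there is a probability measure $\mu$ on finite sequences in $\mathbb R^d$ with the following property. For every curve $\Gamma$ of length $L$ that starts in $X$, there are points $z_0,\dots,z_{J-1}$, with $J\le L/\rho_i+4d$, and a random sequence $(y_0,\dots,y_{J-1})$ with law $\mu_\Gamma$, such that:*

1. *every point of $\Gamma$ is within distance $2\rho_i$ of some $z_k$;*
2. *each $y_k$ is distributed as $z_k+\eta g$ for some $\eta\le\eta_i$;*
3. *$\mu_\Gamma\le n\,e^{J\Lambda^2}\mu$.*

*Proof.* Write $\rho=\rho_i$, and choose $b=2^h\in[2d,4d)$. Fix a maximal $\rho$-separated set $\mathcal W\subset\mathbb R^d$, and a rule that rounds every point to a point of $\mathcal W$ within distance $\rho$.

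*The sequence.* Parametrize $\Gamma$ by arc length, and keep it constant after time $L$. Let $J$ be the least multiple of $b$ exceeding $L/\rho$. Let $z_k$ be the rounding of $\Gamma(k\rho)$. This gives item 1, and $\|z_k-z_l\|\le3|k-l|\rho$.

If $b$ divides $k$, put $y_k=z_k$. Otherwise let $2^{e(k)}$ be the largest power of two dividing $k$, let $k'=k-2^{e(k)}$, and put
$$y_k=y_{k'}+(z_k-z_{k'})+\eta'g_k,\qquad\eta'=\eta_i/\sqrt h .$$
Here the $g_k$ are independent standard Gaussian vectors. Each $y_k-z_k$ is a sum of at most $h$ noise terms, which gives item 2.

*The measure $\mu$.* Draw a sequence as follows.

- Take $J=qb$ with probability $2^{-q}$, for $q\ge1$.
- Take $y_0$ uniformly among the roundings of the points of $X$.
- For $k$ divisible by $b$, take $y_{k+b}$ uniformly among the at most $(6b+1)^d$ points of $\mathcal W$ within distance $3b\rho$ of $y_k$.
- For every other $k$, draw $y_k-y_{k'}$ independently, with density proportional to $\sup_u G_{\eta'}(\cdot-u)$. The supremum is over $\|u\|\le3\cdot2^{e(k)}\rho$.

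By Facts 1 and 3, the logarithm of the normalizing constant in the last step is at most
$$3\cdot2^{e(k)}\rho D/\eta'=3\cdot2^{e(k)}\sqrt h .$$
In each block of $b$ indices, the numbers $2^{e(k)}$ sum to $hb/2$. Therefore
$$\ln\frac{d\mu_\Gamma}{d\mu}\le q\ln2+\ln n+qd\ln(6b+1)+\tfrac32Jh^{3/2}\le\ln n+J\Lambda^2 .$$
The last step uses $qd\le J/2$ and $h=O(\log(2d))$. ∎

*Proof of Theorem 3.* For a sequence $\mathbf y$ of length $J$, let $Y_i(\mathbf y)=|\bigcup_kB_i(y_k)|$. Let $\mu_i$ be the measure from Lemma 4 for level $i$.

By Lemma 2 and Fubini's theorem, $\int e^{Y_i/20-J}d\mu_i$ has expectation at most $1$ over the random tree. By Markov's inequality and Claim 2, there is a regular tree for which all $m$ of these integrals are at most $4m$. Fix such a tree.

Let $i<m$, and let $\Gamma$ be a curve of length $L$ that meets $Z\geq1$ clusters of $\mathcal P_i$. After trimming, we may assume that it starts in $X$. Item 3 of Lemma 4 and Jensen's inequality give
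$$\mathbb E_{\mu_\Gamma}Y_i\le20\big(J+J\Lambda^2+\ln(4mn)\big).$$

On the other hand, choose a point $x\in\Gamma\cap X$ in each of the $Z$ clusters. The corresponding nodes $v_i(x)$ are distinct. By items 1 and 2 and Lemma 3, each is counted in $Y_i$ with probability at least $1/2$. Hence $Z\le2\,\mathbb E_{\mu_\Gamma}Y_i$.

Finally, $D=O(d\Lambda)$, so
$$J\le\frac{8\Lambda^3\sqrt d\,D\,L}{\Delta_i}+4d=O\Big(\Lambda^4d^{3/2}\frac L{\Delta_i}+d\Big).$$
As $\ln m=O(\Lambda)$, the theorem follows. ∎

## 5 Lower Bound for Every Norm: Proof of Theorem 2

Let $E$ be the subspace from Fact 2, and let $k=\dim E$. Thus $|u|\le R\|u\|$ on $E$, with $R=O(\sqrt d\log d)$. Let $B$ be the unit ball of $\|\cdot\|$ in $E$, and put $\varepsilon=d^{-2}$.

Take $X$ to be a maximal $\varepsilon$-separated subset of $20B$ containing $\mathrm{rt}=0$. It has the stated size and aspect ratio. Let $T$ be a UST of stretch $\alpha\ge1$. We may assume $\alpha\le d^2/4$, since otherwise we are done.

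### 5.1 From the Tree to a Partition

View the edges of $T$ as intervals. If $x$ has tree distance less than $2$ from the root, label it by the root. If this distance lies in $[j+1,j+2)$ for an integer $j\ge1$, label $x$ by the point of its root path at distance $j$ from the root. Points with equal labels form a cluster. Each cluster has diameter at most $4$.

Say that a curve *sees* a cluster if it passes within distance $\varepsilon$ of it.

**Claim 3.** *A curve of length $L$ sees at most $2\alpha(21+L)$ clusters.*

*Proof.* Let $S$ contain one point within $\varepsilon$ of the curve from each cluster seen. Visiting these points along the curve shows that
$$\mathrm{Opt}(S\cup\{\mathrm{rt}\})\le20+L+2\varepsilon|S|.$$
For each non-root label, $T(S)$ contains a unit segment that starts at the label and leads away from the root. These segments have disjoint interiors. So $|S|-1\le\alpha(20+L+2\varepsilon|S|)$. Now use $2\alpha\varepsilon\le1/2$. ∎

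### 5.2 Smoothing the Partition

Let $\zeta=(\zeta_C)$ be independent standard Gaussians indexed by the clusters. For $x\in20B$ define
$$F_\zeta(x)=\sup_\Gamma\Big(\#\{C:\ \Gamma\text{ sees }C,\ \zeta_C>0\}-50\alpha\cdot\mathrm{length}(\Gamma)\Big),$$
where $\Gamma$ ranges over the curves in $E$ that start at $x$.

By Claim 3, $0\le F_\zeta\le42\alpha$, and curves longer than $1$ can be ignored. Prepending a segment shows that $F_\zeta$ is $50\alpha$-Lipschitz with respect to $\|\cdot\|$. Put
$$\varphi_C(x)=\sqrt{2\pi}\;\mathbb E[\zeta_CF_\zeta(x)].$$

This is the expected increase in $F_\zeta(x)$ when the sign of $\zeta_C$ changes from negative to positive. Hence:

- $0\le\varphi_C\le1$;
- $\varphi_C(x)=1$ if $x$ is within $\varepsilon$ of $C$, so $\max_C\varphi_C(x)=1$ everywhere;
- $\varphi_C(x)=0$ if $x$ is farther than $1+\varepsilon$ from $C$;
- $\sum_C\varphi_C(x)^2\le2\pi(42\alpha)^2$, by Bessel's inequality.

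There are only finitely many distinct functions $F_\zeta$, so at almost every $x$ they are all differentiable. At such a point, let $M$ be the matrix whose rows are the gradients $\nabla\varphi_C(x)$, taken in an orthonormal basis of $E$.

**Claim 4.** $\det(M^{\mathsf T}M)^{1/2}\le(126\alpha/k)^k$.

*Proof.* The sum of the singular values of $M$ equals $\operatorname{tr}(UM)$ for some Euclidean contraction $U$ into $E$. We have
$$\operatorname{tr}(UM)=\sqrt{2\pi}\;\mathbb E\langle\nabla F_\zeta(x),U\zeta\rangle\le\sqrt{2\pi}\cdot50\alpha\cdot\mathbb E\|U\zeta\|\le126\alpha .$$
For the last inequality, $U\zeta$ is Gaussian with covariance at most the identity, so $\mathbb E\|U\zeta\|\le\mathbb E\|g\|=1$. The claim follows from the AM–GM inequality. ∎

### 5.3 The Jacobian

Let $\lambda=3+\lceil\log(2\pi(42\alpha)^2)\rceil$, so that $\lambda=O(\log d)$. Choose a point $x_C$ in each cluster, and define
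$$f(x)=\frac{\sum_C\varphi_C(x)^\lambda\,x_C}{\sum_C\varphi_C(x)^\lambda}.$$
The map $f$ is Lipschitz. Every cluster with $\varphi_C(x)>0$ has $\|x_C-x\|\le6$. Therefore $\|f(x)-x\|\le6$, and these clusters satisfy $\|x_C-f(x)\|\le12$.

For $y\in14B$, the map $x\mapsto y+x-f(x)$ sends $20B$ into itself. By Brouwer's theorem it has a fixed point, so $f(20B)\supseteq14B$. By the area formula, $|\det f'(x)|\ge(7/10)^k$ on a set of positive measure. Fix a point $x$ in this set at which Claim 4 applies.

Differentiating gives
$$f'(x)=\lambda\sum_Cq_C\,(x_C-f(x))\,\nabla\varphi_C(x)^{\mathsf T},\qquad q_C=\frac{\varphi_C(x)^{\lambda-1}}{\sum_{C'}\varphi_{C'}(x)^\lambda}.$$

The clusters with $\varphi_C(x)\ge1/2$ contribute at most $2$ to $\sum_Cq_C$. The others contribute at most $2^{3-\lambda}\sum_C\varphi_C(x)^2\le1$. Thus $\sum_C q_C\le3$.

For a set $I$ of $k$ clusters write $q_I=\prod_{C\in I}q_C$. Then
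$$\sum_Iq_I^2\le\max_Iq_I\cdot\sum_Iq_I\le\Big(\frac3k\Big)^k\frac{3^k}{k!}\le\Big(\frac5k\Big)^{2k}.$$

Let $M_I$ be the square submatrix of $M$ with rows $I$. We expand $\det f'(x)$ by the Cauchy–Binet formula, and apply Hadamard's inequality with $|x_C-f(x)|\le12R$. Cauchy–Schwarz and Claim 4 then give
$$\begin{aligned}
\Big(\frac7{10}\Big)^k&\le(12\lambda R)^k\sum_Iq_I\,|\det M_I|\\
&\le(12\lambda R)^k\Big(\sum_Iq_I^2\Big)^{1/2}\det(M^{\mathsf T}M)^{1/2}\\
&\le\Big(12\lambda R\cdot\frac5k\cdot\frac{126\alpha}k\Big)^k .
\end{aligned}$$
Hence $\alpha=\Omega\big(k^2/(\lambda R)\big)=\Omega(d^{3/2}/\log^2d)$. ∎

## 6 Discussion and Open Problems

We showed that the optimal UST stretch at aspect ratio $\mathrm{poly}(d)$ is $\tilde\Theta(d^{3/2})$ in every $d$-dimensional normed space. Several questions remain.

1. **General metrics.** We do not know whether every $n$-point metric has a UST of stretch $\log^{3/2+o(1)}n$. Our proof uses the linear structure to perturb a curve cheaply, and we found no substitute in a general metric. Subsets of $\ell_1$ of unbounded dimension are a natural next case.
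2. **Aspect ratio.** Theorem 2 concerns a bounded range of scales. We do not know whether the factor $\log\Phi$ in Theorem 1 is needed on top of $d^{3/2}$.
3. **Tours.** Theorem 2 is proved for trees only. Does it hold for UTSP in every norm?
4. **Running time.** Our construction uses infinite Poisson processes and the Euclidean structure of Fact 1. We make no claim about its efficiency.
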